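\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}

\title[Stability of the modified Mullins--Sekerka flow]{A short proof of dynamical stability for the\\ periodic modified Mullins--Sekerka flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

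\begin{document}

\begin{abstract}
We give a short proof of a theorem of De Gennaro and Kubin: in every dimension, the modified Mullins--Sekerka flow that starts near a strictly stable critical set of the Ohta--Kawasaki energy, with the same volume, is global and tends to a translate of that set exponentially fast in all $C^k$ norms. The proof uses standard linear theory and one application of the implicit function theorem to the flow seen from a uniformly moving frame. Choosing the velocity of the frame gives the decay, and varying it gives the regularity.
\end{abstract}

\maketitle

\section{Introduction}

In the model of Ohta and Kawasaki~\cite{OK} for diblock copolymers, the sharp-interface energy of a phase $E$ in the flat torus $\T^N=\R^N/\mathbb Z^N$, $N\ge2$, is
\[
\mathcal J(E)=P(E)+\gamma\int_{\T^N}|\nabla v_E|^2\ud x .
\]
Here $P$ is the perimeter, $\gamma\ge0$, and $v_E$ is the zero-mean solution of $-\Delta v_E=u_E-\int_{\T^N}u_E$, with $u_E=2\chi_E-1$. The second variation of $\mathcal J$ was computed in~\cite{CS}, and strictly stable critical sets were shown to be local minimizers in~\cite{AFM}.

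The corresponding volume-preserving gradient flow is the modified Mullins--Sekerka flow
\begin{equation}\label{MS}
\begin{cases}
V_t=[\bd_{\nu_t}w_t]&\text{on }\bd E_t,\\
\Delta w_t=0&\text{in }\T^N\setminus\bd E_t,\\
w_t=H_{E_t}+4\gamma v_{E_t}&\text{on }\bd E_t.
\end{cases}
\end{equation}
The symbols $\nu_t$, $V_t$ and $H_{E_t}$ stand for the outer normal, the normal velocity and the sum of the principal curvatures, and $[\,\cdot\,]$ is the outer trace minus the inner one. Local solutions were constructed in~\cite{CHY,ES97} for $\gamma=0$ and in~\cite{EN} for $\gamma>0$.

Acerbi, Fusco, Julin and Morini~\cite{AFJM} showed for $N\le3$ that strictly stable critical sets are asymptotically stable for~\eqref{MS}, up to translations. For weak solutions converging to a ball, with $N=3$ and $\gamma=0$, see the recent work~\cite{FJM}. The result in all dimensions, which we reprove here, is due to De Gennaro and Kubin~\cite[Theorem~1.1]{DK}.

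\begin{theorem}\label{thm:main}
Fix $\alpha\in(0,1)$ and a strictly stable critical set $E\subset\T^N$ of $\mathcal J$. There are positive constants $\delta$, $c$ and $C_k$, $k\in\N$, for which the following holds. Every $C^{3,\alpha}$ set $E_0$ with
\[
|E_0|=|E|,\qquad \dist_{C^{3,\alpha}}(E_0,E)\le\delta
\]
is the initial value of a unique solution $(E_t)_{t\ge0}$ of~\eqref{MS}. This solution is smooth for $t>0$ and, for some $\sigma_\infty\in\T^N$,
\[
\dist_{C^k}(E_t,E+\sigma_\infty)\le C_ke^{-ct}\qquad\text{for all }k\in\N,\ t\ge1.
\]
\end{theorem}

The proof in~\cite{DK} goes through the decay of the energy and has four ingredients. The first is a quantitative Alexandrov inequality, built on the one in~\cite{DeKu}. The second is the quantitative local minimality theorem of~\cite{AFM}, together with its lemma on the choice of a translation. The third is an adaptation of the nonlinear fixed-point scheme and of the regularity bootstrap of~\cite{CHY}. The fourth is an argument from~\cite{AFJM} showing that the translations converge.

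The proof below needs none of these. It does not use the energy along the flow, and it quotes no result on a nonlinear evolution, not even local existence. Apart from the implicit function theorem, it relies on the textbook linear facts listed in Section~\ref{sec:tools}.

The argument is as follows. Write the solution as $E_t=E[h(t)]+t\xi$, where $E[h]$ is bounded by the normal graph of $h$ over $\bd E$ and $\xi\in\R^N$ is a free parameter. On a fixed interval $[0,T]$, the implicit function theorem gives $h$ as an analytic function of $h_0=h(0)$ and $\xi$, with
\[
h(T)=e^{-TA}h_0-T\xi\cdot\nu+\text{quadratic terms},
\]
where $\nu$ is the normal to $E$ and $-A$ is the linearization of the flow. By strict stability, $e^{-TA}h_0$ is almost an infinitesimal translation when $T$ is large. A suitable $\xi$ cancels this translation, so that $\|h(T)\|\le\frac12\|h_0\|$. Summing a geometric series then gives global existence and convergence to a single translate. Moreover, varying $\xi$ slides $\bd E_t$ across each normal line of $\bd E$. Smoothness in $\xi$ is therefore smoothness of $\bd E_t$, and no bootstrap is required.

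Several of these ideas are classical. For $\gamma=0$, spheres were treated by linearization by Escher and Simonett~\cite{ES98}, using a center manifold, and by Pr\"uss, Simonett and Zacher~\cite{PSZ}, using their generalized principle of linearized stability. Related principles are in~\cite{Cui,MW}. We do not invoke these theorems, but our eigenvalue computation is the analogue of the one for spheres. Obtaining regularity from dependence on parameters is Angenent's trick~\cite{Ang}, which Escher and Prokert~\cite{EP} combined with invariance under rigid motions. The flow is also restarted after a translation in~\cite{DK}. The point of this note is that one family of local solutions gives both the contraction and all the higher estimates.

\section{Preliminaries}

We fix $E$ as in Theorem~\ref{thm:main} and set $\Gamma=\bd E$, $\Omega^-=E$ and $\Omega^+=\T^N\setminus\overline E$. None of these sets is assumed connected. Let $\nu$ and $B$ be the outer normal and the second fundamental form of $\Gamma$, and put $\langle\varphi,\psi\rangle=\int_\Gamma\varphi\overline\psi$. For non-integer $s>0$, we write $C^s$ for the H\"older space on $\Gamma$ and $\|\cdot\|_s$ for its norm, so that $C^{3+\alpha}=C^{3,\alpha}(\Gamma)$. Constants never depend on the initial set.

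Let $\pi$ be the nearest-point projection onto $\Gamma$, defined in a tubular neighborhood, and extend $\nu$ as $\nu\circ\pi$. Let $\zeta$ be a cutoff function supported in this neighborhood and equal to $1$ near $\Gamma$. For $h$ small in $C^1(\Gamma)$, the Hanzawa map~\cite{Han}
\[
X_h=\mathrm{id}+\zeta\,(h\circ\pi)\,\nu
\]
is a diffeomorphism of $\T^N$, and $E[h]:=X_h(E)$ has boundary $\{p+h(p)\nu(p):p\in\Gamma\}$. As usual, the $C^k$ or $C^{k,\alpha}$ distance of $E[h]+\sigma$ from $E+\sigma$ is the corresponding norm of $h$.

\begin{definition}\label{def:sol}
A \emph{solution} on a time interval $I$ is a family $(E_t)_{t\in I}$ that satisfies~\eqref{MS} pointwise and has the following regularity. Near each of its boundary points in $\T^N\times I$, and after a rotation in $x$, the set $\{(x,t):x\in E_t\}$ is a subgraph $\{x_N<f(x',t)\}$, where $f$ is of class $C^1$ and $f(\cdot,t)$ is bounded in $C^{3,\alpha}$.
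\end{definition}

We prove uniqueness in this class, which contains the one used in~\cite{DK}. Solutions preserve the volume, because $\int_{\bd E_t}[\bd_{\nu_t}w_t]=0$ by the divergence theorem.

\subsection{Stable sets}
Let $G$ be the zero-mean Green function of $-\Delta$ on $\T^N$, so that $v_E=2\int_EG(\cdot,y)\ud y$. Define
\[
S\varphi=\int_\Gamma G(\cdot,y)\varphi(y)\ud\mathcal H^{N-1}(y),\qquad
L\varphi=-\Delta_\Gamma\varphi-|B|^2\varphi+4\gamma(\bd_\nu v_E)\varphi+8\gamma S\varphi .
\]
The operator $L$ is symmetric, and its quadratic form $Q(\varphi)=\langle L\varphi,\varphi\rangle$ is the second variation of $\mathcal J$ under the volume constraint~\cite{CS,AFM}. Let $\cT=\{\xi\cdot\nu:\xi\in\R^N\}$ be the space of infinitesimal translations. Its elements have zero mean.

\begin{definition}
A smooth set $E$ is a \emph{strictly stable critical set} if $H_E+4\gamma v_E$ equals a constant $\lambda$ on $\Gamma$, and $Q(\varphi)>0$ for every nonzero $\varphi\in H^1(\Gamma)$ that has zero mean and is $L^2$-orthogonal to $\cT$.
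\end{definition}

The divergence theorem gives $2S\nu=-\nabla v_E$. Together with the identity $\Delta_\Gamma\nu+|B|^2\nu=\nabla_\Gamma H_E$, this yields $L\nu=-\nabla_\Gamma(H_E+4\gamma v_E)=0$. Adding an element of $\cT$ to $\varphi$ therefore does not change $Q(\varphi)$, and we obtain
\begin{equation}\label{stable}
L=0\ \text{ on }\cT,\qquad Q(\varphi)>0\ \text{ if }\int_\Gamma\varphi=0\text{ and }\varphi\notin\cT .
\end{equation}

For a function $g\in C^{1+r}$, $0<r<1$, with harmonic extension $W$ to $\Omega^\pm$, set $\Lambda g=-[\bd_\nu W]$. By Green's formula,
\begin{equation}\label{DN}
\int_\Gamma\Lambda g=0,\qquad\langle\Lambda g,g\rangle=\int_{\T^N}|\nabla W|^2\ud x,
\end{equation}
and the last integral vanishes only if $g$ is constant. Both~\eqref{stable} and~\eqref{DN} extend to complex-valued functions, with $\cT$ complexified.

\subsection{Linear tools}\label{sec:tools}
We use three groups of standard facts.

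\smallskip
\noindent\textbf{(L1) Schauder estimates} \cite[Theorems~8.32--8.34]{GT}. Let $0<r<1$. The zero-mean solution of $-\Delta U=f+\dv Y$ in $\T^N$, where $\int f=0$, satisfies $\|U\|_{C^{1+r}}\le C(\|f\|_{L^\infty}+\|Y\|_{C^r})$. The problem $-\Delta W=\dv Y$ in $\Omega^\pm$, $W=g$ on $\Gamma$, has a unique solution, and $\|W\|_{C^{1+r}(\overline{\Omega^\pm})}\le C(\|g\|_{1+r}+\|Y\|_{C^r(\overline{\Omega^\pm})})$.

\smallskip
\noindent\textbf{(L2) Pseudodifferential operators} \cite[Chapter~7; Chapter~13, \S8]{Tay}. Let $\Sigma^m$ be the symbol class $S^m_{1,0}$ on $T^*\Gamma$, and fix a linear quantization with $\Op(1)=I$. For $q\in\Sigma^m$, the operator $\Op(q)$ maps $C^{s+m}$ to $C^s$ whenever $s$ and $s+m$ are positive non-integers. If $A$ has order $3$ and principal symbol $\mu$, and $q\in\Sigma^{-2}$, then $A\Op(q)-\Op(\mu q)$ has order $0$, and so maps $C^s$ to itself. In both cases the operator norm is bounded by finitely many seminorms of $q$. Finally, $S$ and $\Lambda$ are pseudodifferential operators on $\Gamma$ of orders $-1$ and $1$, and $\Lambda$ has principal symbol $2|\eta|$; see \cite[Chapter~7, \S11; Chapter~12, Proposition~C.1]{Tay} or \cite[Section~3]{BC}.

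\smallskip
\noindent\textbf{(L3) Analytic semigroups} \cite[Chapter~2 and Corollary~4.3.9]{Lun}. Let $A$ be an operator in a complex Banach space $X$, with a domain $D$ that need not be dense. Assume that $z+A$ is invertible, with $\|(z+A)^{-1}\|\le C/|z|$, in a half-plane $\operatorname{Re}z\ge z_0>0$. Then $-A$ generates an analytic semigroup $e^{-tA}$, and the following hold.
\begin{itemize}
\item[(a)] If the spectrum of $A$ lies in $\{0\}\cup[z_1,\infty)$ with $z_1>0$, and $\Pi$ is the spectral projection of $\{0\}$, then $\|e^{-tA}(I-\Pi)\|\to0$ as $t\to\infty$.
\item[(b)] Let $Y=(X,D)_{\theta,\infty}$ with $0<\theta<1$. Suppose that $f\in C([0,T];X)$ is bounded in $Y$, that $h_0\in D$ and that $Ah_0\in Y$. Then Duhamel's formula gives the unique solution of $h'+Ah=f$, $h(0)=h_0$, in $C^1([0,T];X)\cap C([0,T];D)$, and $h'$ and $Ah$ are bounded in $Y$.
\end{itemize}
For H\"older spaces, $(C^s,C^{3+s})_{\theta,\infty}=C^{s+3\theta}$ if $s+3\theta$ is not an integer \cite[Section~1.2]{Lun}.

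\smallskip
A map between Banach spaces is \emph{analytic near $0$} if it is the sum of a series $\sum_kF_k(x,\dots,x)$, where $F_k$ is $k$-linear and $\sum_k\|F_k\|\rho^k<\infty$ for some $\rho>0$. Each of its derivatives is then bounded on the ball of radius $\rho/2$. The implicit function theorem holds in this class \cite[\S15]{Dei}.

\section{The Linearized Flow}

This section is devoted to the operator
\[
A=\Lambda L,
\]
which will turn out to govern the linearization of~\eqref{MS} at $E$. For $0<r<1$ and $T>0$, consider the Banach spaces
\begin{align*}
\FF_r(T)&=\Big\{f\in C^0([0,T]\times\Gamma):\ \sup_t\|f(t)\|_r<\infty\Big\},\\
\EE_r(T)&=\Big\{h\in C^1([0,T]\times\Gamma):\ \sup_t\big(\|h(t)\|_{3+r}+\|\bd_th(t)\|_r\big)<\infty\Big\}.
\end{align*}
By interpolation, for $0<s<r$ we have
\begin{equation}\label{cont}
\FF_r(T)\subset C([0,T];C^s),\qquad\EE_r(T)\subset C([0,T];C^{3+s})\cap C^1([0,T];C^s).
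\end{equation}

\begin{theorem}\label{thm:lin}
Let $0<r<1$.
\begin{itemize}
\item[(i)] For every $T>0$, the map $h\mapsto(\bd_th+Ah,h(0))$ is an isomorphism from $\EE_r(T)$ onto $\FF_r(T)\times C^{3+r}$. Its inverse is bounded uniformly for $T\le1$.
\item[(ii)] There are $T\ge1$ and a bounded linear map $\ell:C^{3+r}\to\R^N$ such that
\begin{equation}\label{lindecay}
\|e^{-TA}\varphi-\ell(\varphi)\cdot\nu\|_{3+r}\le\frac14\|\varphi\|_{3+r}+C\Big|\int_\Gamma\varphi\Big|\qquad\text{for all }\varphi\in C^{3+r}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1: Eigenvalues.} Let $\varphi\in C^{3+r}$ be complex-valued. Taking $g=L\varphi$ in~\eqref{DN}, we see that $A\varphi$ has zero mean and that
\begin{equation}\label{key}
\langle A\varphi,L\varphi\rangle>0\quad\text{unless $L\varphi$ is constant.}
\end{equation}
If $A\varphi=z\varphi\ne0$, then $\varphi$ has zero mean and $L\varphi$ is not constant. Hence $zQ(\varphi)>0$, and $z>0$ by~\eqref{stable}. So all eigenvalues of $A$ lie in $[0,\infty)$. Moreover,
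\begin{equation}\label{kernel}
\int_\Gamma\varphi=0\ \text{ and }\ A\varphi\in\cT\quad\Longrightarrow\quad\varphi\in\cT .
\end{equation}
Indeed, in this case $\langle A\varphi,L\varphi\rangle=\langle LA\varphi,\varphi\rangle=0$. Thus $L\varphi$ is constant by~\eqref{key}, so $Q(\varphi)=0$, and~\eqref{stable} applies.

\smallskip
\noindent\textbf{Step 2: Resolvent.} The coefficient $\bd_\nu v_E=-2\nu\cdot S\nu$ is smooth on $\Gamma$. By (L2), $A$ is therefore a pseudodifferential operator of order $3$ with principal symbol $\mu=2(1+|\eta|^2)^{3/2}$. For $\operatorname{Re}z\ge1$, put $q_z=(z+\mu)^{-1}$. We have
\[
|z+\mu|\ge\max\{|z|,\mu\}\ge|z|^{1-j/3}\mu^{j/3}\qquad\text{for }0\le j\le3,
\]
and every derivative of $q_z$ is a linear combination of products $q_z\prod_i(q_z\,\bd^{\beta_i}\mu)$. Hence $|z|^{1-j/3}q_z$ is bounded in $\Sigma^{-j}$, uniformly in $z$. We apply (L2) with $j=3$, $0$ and $2$ in turn. It shows that $\Op(q_z)$ maps $C^r$ to $C^{3+r}$, that its norm on $C^r$ is at most $C/|z|$, and that
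\[
(z+A)\Op(q_z)-I=A\Op(q_z)-\Op(\mu q_z)
\]
has norm at most $C|z|^{-1/3}$ on $C^r$. For $\operatorname{Re}z\ge z_0$ with $z_0$ large, a Neumann series shows that $z+A:C^{3+r}\to C^r$ is onto. It is injective by Step~1, and its inverse has norm at most $C/|z|$ on $C^r$. So (L3) applies with $X=C^r$ and $D=C^{3+r}$, for every $r\in(0,1)$.

\smallskip
\noindent\textbf{Step 3: Proof of (i).} Use (L3)(b) with $X=C^{r/2}$ and $Y=C^r$. In view of~\eqref{cont}, the map in (i) is injective, and every pair of data has a solution $h$ for which $\bd_th$ and $(z+A)h$ are bounded in $C^r$. Taking $z$ large, we see from Step~2 that $h\in\EE_r(T)$. The open mapping theorem gives the isomorphism. For $T<1$, extend the right-hand side to $[0,1]$ by its value at time $T$ and use the bound for $T=1$.

\smallskip
\noindent\textbf{Step 4: Proof of (ii).} Restrict $A$ to the zero-mean functions in $C^r$. The resolvent preserves this subspace and is compact. By Step~1, the spectrum is then a discrete set of eigenvalues in $[0,\infty)$. Iterating~\eqref{kernel} shows that the generalized kernel, which is the range of $\Pi$, equals $\cT$. Since $A=0$ on $\cT$, (L3)(a) gives $e^{-tA}\to\Pi$ in operator norm. In particular, $\Pi$ preserves real functions. These operators commute with the isomorphism $z_0+A$, so the convergence also holds on the zero-mean functions in $C^{3+r}$. Choose $T\ge1$ such that $\|e^{-TA}-\Pi\|\le\frac14$ there. Choose a bounded linear $\ell$ with $\ell(\varphi)\cdot\nu=\Pi(\varphi-\varphi_\Gamma)$, where $\varphi_\Gamma$ is the mean of $\varphi$. Splitting $\varphi=(\varphi-\varphi_\Gamma)+\varphi_\Gamma$ gives~\eqref{lindecay}.
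\end{proof}

\section{Dynamical Stability}

\subsection{The flow in a moving frame}
For a velocity $\xi\in\R^N$ and a time dilation $\tau\in(-1,1)$, we look for solutions of the form
\begin{equation}\label{frame}
E_{(1+\tau)t}=E[h(t)]+t\xi .
\end{equation}
The parameter $\tau$ serves only to prove smoothness in time.

\begin{lemma}\label{lem:F}
There are maps $F:C^{3+r}\to C^r$ and $n:C^{3+r}\to(C^r)^N$, defined and analytic near $0$ for every $r\in(0,1)$, with
\[
F(0)=0,\qquad F'(0)=-A,\qquad n(0)=\nu,
\]
and with the following property. If $h\in C^1([0,T]\times\Gamma)$ and $\sup_t\|h(t)\|_{3+r}$ is small, then the family~\eqref{frame} satisfies~\eqref{MS} if and only if
\begin{equation}\label{eq:h}
\bd_th=(1+\tau)F(h)-\xi\cdot n(h).
\end{equation}
\end{lemma}

\begin{proof}
Since $X_h$ is affine in $h$, the quantities
\[
J_h=\det DX_h,\qquad a_h=J_h(DX_h)^{-1}(DX_h)^{-\top},\qquad n=n(h)=(DX_h)^{-\top}\nu
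\]
are analytic in $h$, with values in functions of class $C^{2+r}$. On $\Gamma$ we have $n\cdot\nu=1$, because $DX_h\,\nu=\nu$. The normal of $E[h]$, pulled back by $X_h$, is $n/|n|$. The pulled-back mean curvature is $\tr\big(D(n/|n|)(DX_h)^{-1}\big)$, which is analytic with values in $C^{1+r}$.

Let $U_h=v_{E[h]}\circ X_h$. For $g\in C^{1+r}$, let $W=w\circ X_h$, where $w$ is the harmonic extension of $g\circ X_h^{-1}$ from $\bd E[h]$. After a change of variables, these functions are determined by
\begin{align*}
-\Delta U_h&=\dv\big((a_h-I)\nabla U_h\big)+J_h\Big(u_E-\int_{\T^N}J_hu_E\Big)\ \text{ in }\T^N,&&\int_{\T^N}J_hU_h=0,\\
-\Delta W&=\dv\big((a_h-I)\nabla W\big)\ \text{ in }\Omega^\pm,&&W=g\ \text{ on }\Gamma .
\end{align*}
As $a_h-I$ is small in $C^r$, (L1) allows us to solve both problems in $C^{1+r}$ by Neumann series. Consequently,
\[
K(h)=\big(H_{E[h]}+4\gamma v_{E[h]}\big)\circ X_h-\lambda\in C^{1+r}
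\]
and the operator $\Lambda_h:C^{1+r}\to C^r$, $\Lambda_hg=-|n|^2[\bd_\nu W]$, are analytic in $h$. We set
\[
F(h)=-\Lambda_hK(h).
\]
Take $g=K(h)$. Tangential derivatives of $W$ do not jump, so $[\nabla w]\circ X_h=[\bd_\nu W]\,n$. The jump of the normal derivative of $w$ is thus $F(h)/|n|$. The normal velocity of~\eqref{frame} is
\[
\frac{(\bd_th\,\nu+\xi)\cdot n}{(1+\tau)|n|}=\frac{\bd_th+\xi\cdot n}{(1+\tau)|n|}.
\]
Equating the two gives~\eqref{eq:h}.

Since $E$ is critical, $K(0)=0$. Hence $F(0)=0$ and $F'(0)=-\Lambda K'(0)$, and it remains to check that $K'(0)=L$. The derivative of the mean curvature in the direction $\varphi$ is the classical $-\Delta_\Gamma\varphi-|B|^2\varphi$. Let $\dot U\in C^{1+r}(\T^N)$ be the derivative of $U_h$ in the same direction. Then $v_{E[\varepsilon\varphi]}=U_{\varepsilon\varphi}\circ X_{\varepsilon\varphi}^{-1}$ is differentiable in $C^0(\T^N)$ at $\varepsilon=0$, with derivative $\dot U-\zeta\,(\varphi\circ\pi)\,\nu\cdot\nabla v_E$. In the sense of distributions this derivative is $2S\varphi$, because $(u_{E[\varepsilon\varphi]}-u_E)/\varepsilon$ converges weakly to the measure $2\varphi\,\mathcal H^{N-1}|_\Gamma$. Both expressions are continuous functions, so $\dot U=(\bd_\nu v_E)\varphi+2S\varphi$ on $\Gamma$. Therefore $K'(0)=L$.
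\end{proof}

\begin{proposition}\label{prop:IFT}
Let $T>0$. There is an analytic map $\Psi$ from a ball around $0$ in $C^{3+\alpha}\times\R^N\times\R$ to $\EE_\alpha(T)$, with each derivative bounded on that ball, such that for $h=\Psi(h_0,\xi,\tau)$ the family~\eqref{frame} is a solution starting from $E[h_0]$. Moreover, $\Psi(0)=0$ and
\begin{equation}\label{taylor}
\big\|\Psi(h_0,\xi,0)(T)-e^{-TA}h_0+T\xi\cdot\nu\big\|_{3+\alpha}\le C\big(\|h_0\|_{3+\alpha}+|\xi|\big)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Consider the map
\[
(h,h_0,\xi,\tau)\longmapsto\big(\bd_th-(1+\tau)F(h)+\xi\cdot n(h),\ h(0)-h_0\big)\in\FF_\alpha(T)\times C^{3+\alpha},
\]
for $h$ near $0$ in $\EE_\alpha(T)$. Its first component is indeed continuous in time, by~\eqref{cont} and Lemma~\ref{lem:F} with $r=\alpha/2$. Applying the power series of $F$ and $n$ at each time shows that the map is analytic near $0$. It vanishes at $0$, where its derivative in $h$ is the isomorphism of Theorem~\ref{thm:lin}(i). The implicit function theorem gives $\Psi$, and~\eqref{frame} is a solution by Lemma~\ref{lem:F}.

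The derivative $k=\Psi'(0)(h_0,\xi,0)$ solves $\bd_tk+Ak=-\xi\cdot\nu$ with $k(0)=h_0$. Since $A(\xi\cdot\nu)=0$, we get $k(t)=e^{-tA}h_0-t\xi\cdot\nu$. Now~\eqref{taylor} is Taylor's formula.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T$ and $\ell$ from Theorem~\ref{thm:lin}(ii) with $r=\alpha$, and then $\Psi$ from Proposition~\ref{prop:IFT}.

\smallskip
\noindent\textbf{Step 1: Global existence and decay.} Write $E_0=E[h_0]$ and $\varepsilon=\|h_0\|_{3+\alpha}\le\delta$. The volume constraint reads
\[
0=|E[h_0]|-|E|=\int_\Gamma\int_0^{h_0}\det(I+sB)\ud s\ud\mathcal H^{N-1}=\int_\Gamma h_0+O(\varepsilon^2).
\]
Choose $\xi=\ell(h_0)/T$ and $h=\Psi(h_0,\xi,0)$. Then $E_t=E[h(t)]+t\xi$ is a solution on $[0,T]$, and $|\xi|+\|h\|_{\EE_\alpha(T)}\le C\varepsilon$. For small $\delta$, estimates~\eqref{lindecay} and~\eqref{taylor} give
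\[
\|h(T)\|_{3+\alpha}\le\frac\varepsilon4+C\varepsilon^2\le\frac\varepsilon2 .
\]
We also have $|E[h(T)]|=|E|$. Since the flow commutes with translations, the construction can be repeated from $h(T)$, and so on indefinitely. At each time $jT$, the two one-sided normal velocities agree by~\eqref{MS}, so the pieces form a solution on $[0,\infty)$. It has the form $E_t=E[g(t)]+\sigma(t)$, where $\sigma$ is continuous and piecewise affine, and $\|g(t)\|_{3+\alpha}+|\sigma'(t)|\le C\delta2^{-j}$ for $jT<t<(j+1)T$. Hence $\sigma(t)$ has a limit $\sigma_\infty$, and
\begin{equation}\label{decay}
\|g(t)\|_{3+\alpha}+|\sigma(t)-\sigma_\infty|\le C\delta\,2^{-t/T}\qquad\text{for all }t\ge0 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: Uniqueness.} We claim that a solution which agrees with $(E_t)$ at some time $t_0\ge0$ agrees with it at all later times of its interval of definition. By continuity, it is enough to prove this on a short interval $[t_0,t_0+\theta]$, with $\theta\le1$. On such an interval the two solutions can be written as $E[h_i(t-t_0)]+\sigma(t_0)$, $i=1,2$. Here $h_i(0)=g(t_0)$, and $h_i$ is of class $C^1$ and bounded in $C^{3+\alpha}$. Put $r=\alpha/2$. By interpolation, $h_i$ is continuous with values in $C^{3+r}$, so $\|h_i(t)\|_{3+r}\le C\delta$ if $\theta$ is small. Lemma~\ref{lem:F} gives $\bd_th_i=F(h_i)$, and thus $h_i\in\EE_r(\theta)$. Using Theorem~\ref{thm:lin}(i) and $F'(0)=-A$, we obtain
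\[
\|h_1-h_2\|_{\EE_r(\theta)}\le C\|F(h_1)-F(h_2)+A(h_1-h_2)\|_{\FF_r(\theta)}\le C\delta\|h_1-h_2\|_{\EE_r(\theta)},
\]
with $C$ independent of $\theta$ and of the two solutions. So $h_1=h_2$ if $\delta$ is small.

\smallskip
\noindent\textbf{Step 3: Smoothness and convergence in $C^k$.} Fix $t>0$, and put $\theta=\min\{t,1\}\le T$ and $t_0=t-\theta$. By Proposition~\ref{prop:IFT} and Step~2, for all small $(\xi,\tau)$ we have
\[
E_{t+\tau\theta}=E\big[\Psi(g(t_0),\xi,\tau)(\theta)\big]+\theta\xi+\sigma(t_0).
\]
Let $p\in\Gamma$. For small $y\perp\nu(p)$ and small $s\in\R$, take $\xi=y/\theta$ and $\tau=s/\theta$. This gives
\[
\sigma(t_0)+p+y+f_p(y,s)\,\nu(p)\in\bd E_{t+s},\qquad\text{where}\quad f_p(y,s)=\Psi\Big(g(t_0),\frac y\theta,\frac s\theta\Big)(\theta,p).
\]
Evaluation at $(\theta,p)$ is a linear functional of norm at most $1$ on $\EE_\alpha(T)$, so $f_p$ is smooth. Its graph lies in the $C^1$ hypersurface $\bigcup_{t'>0}\bd E_{t'}\times\{t'\}$ and has the same dimension, so it is an open piece of that hypersurface. As $p$ varies, the points with $(y,s)=0$ cover $\bd E_t\times\{t\}$. The flow is therefore smooth in space and time for $t>0$.

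Now let $t\ge1$, so that $\theta=1$. Each derivative of $f_p$ is bounded by the corresponding derivative of $\Psi$. Hence the second fundamental form of $\bd E_t$ and each of its covariant derivatives are bounded independently of $t$ and $E_0$. By~\eqref{decay}, we can write $E_t=E[f(t)]+\sigma_\infty$ with $\|f(t)\|_{C^1}\le C\delta2^{-t/T}$. For a normal graph that is small in $C^1$, these curvature bounds give $\|f(t)\|_{C^k}\le C_k$ for every $k$. Finally, by interpolation,
\[
\|f(t)\|_{C^k}\le C_k\|f(t)\|_{C^0}^{1/2}\|f(t)\|_{C^{2k}}^{1/2}\le C_k'\,2^{-t/(2T)} .
\]
This proves the theorem with $c=(\log2)/(2T)$.
\end{proof}

\section*{AI usage statement}
This note, including its proofs, was written by an AI system.

\end{document}
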